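\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\Pn}{\mathcal P_n}
\newcommand{\Exp}{\mathrm{Exp}}

\begin{document}

\begin{center}
{\large\bf On Subsystems of Product Systems arising from Sum Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bhat and Srinivasan proved that the product system of a divisible sum system
is of type I as soon as it has a unit, and Izumi removed the divisibility
hypothesis. A unit spans a one dimensional subsystem. We treat all
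subsystems, and we allow tensoring with an arbitrary product system.

Let $E$ arise from any sum system, let $D$ be any product system, and let
$F$ be a subsystem of $E\otimes D$. We prove that the smallest subsystem of
the form $E\otimes D^0$ containing $F$ is the tensor product of $F$ with a
type I system. The subsystems of $E$ itself arise from sum systems, and are
obtained by deleting a white noise summand.

If there is no such summand, as in the type III examples of Tsirelson, then
every subsystem of $E\otimes D$ has the form $E\otimes D^0$. Finally, for sum
systems of finite index, we show that $E\otimes D\cong E\otimes D'$ implies
$D\cong D'$.
\end{abstract}

\section{Introduction}

Arveson's product systems of Hilbert spaces classify $E_0$-semigroups up to
cocycle conjugacy \cite{Ar}. Those of type I, which are generated by their
units, are the exponential systems $\Exp(k)_t=\Gamma(L^2((0,t),k))$. Those of
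type III have no units. The first type III example is due to Powers
\cite{Po}, and Tsirelson \cite{Ts} obtained a continuum of them from Gaussian
processes.

Bhat and Srinivasan \cite{BS} recast Tsirelson's construction as a functor
$G\mapsto E(G)$ from sum systems to product systems. They proved a dichotomy:
if $G$ is divisible and $E(G)$ has a unit, then $E(G)$ is of type I. The
corresponding $E_0$-semigroups are the generalized CCR flows of Izumi and
Srinivasan \cite{IS}. Izumi \cite{Iz} showed that the two parameter sum
systems of \cite{IS} are always divisible, and that $E(G)$ is of type I only
if $G$ is isomorphic to a sum system of $L^2$ spaces.

These theorems say what happens when $E(G)$ has a one dimensional subsystem.
It is natural to ask about the other subsystems, which correspond to the local
projection cocycles of the $E_0$-semigroup. For exponential systems they were
found by Bhat \cite{Bh}, and subsystems in general are studied in
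\cite{Li,BLM}. The argument of \cite{BS} translates a unit by Weyl operators
and then rests on the theory of type I systems. It does not apply to a
subsystem without units.

Our main result is Theorem \ref{main}. Let $G$ be any sum system, $D$ any
product system, and $F\subset E(G)\otimes D$ a subsystem. If $D^0\subset D$ is
the smallest subsystem with $F\subset E(G)\otimes D^0$, then
$$E(G)\otimes D^0\;\cong\;F\otimes\Exp(k)$$
for some Hilbert space $k$, by an isomorphism which sends $\xi\in F_t$ to
$\xi\otimes\Omega$, where $\Omega$ is the vacuum. The dichotomy of
\cite{BS,Iz} is the case where both $D$ and $F$ are one dimensional. We assume
nothing about divisibility or index, and we allow the general one parameter
sum systems of \cite{BS}.

In Section \ref{local} we study a sum system over short intervals. The point
is that, for a dense set of vectors, the Weyl operator is approximately a
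tensor product of $n$ unitaries, each within $n^{-2/5}$ of the identity. Terms
of third order are therefore negligible, as in the classical proof that a
continuous process with independent increments is Gaussian.

In Section \ref{cp} we use this to describe all multiplicative families of
normal unital completely positive maps defined on $\B(E(G)_t)$. They have the
quasi-free form familiar from \cite{DVV}. At first the covariance is only
known to be a random variable. We show that it is absolutely continuous in
time, and a zero-one law then makes it constant.

Section \ref{sub} contains the main theorem. We also show that every subsystem
of $E(G)$ comes from a direct summand of $G$ with white complement. If $G$ has
no white summand, all subsystems of $E(G)\otimes D$ have the form
$E(G)\otimes D^0$.

In Section \ref{cancel} we prove that $E(G)$ can be cancelled from tensor
products when $G$ has finite index. Consequently, tensoring with any one of
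Tsirelson's examples embeds the isomorphism classes of all product systems
into those of type III, and preserves the lattice of subsystems.

We close the introduction with our conventions.

\begin{Definition}\rm
A {\em product system} is a family $F=(F_t)_{t>0}$ of non-zero separable
Hilbert spaces, with associative unitary identifications
$F_s\otimes F_t=F_{s+t}$, which admits a compatible measurable structure. A
family of maps is {\em multiplicative} if
$\theta_{s+t}=\theta_s\otimes\theta_t$. An {\em isomorphism} is a
multiplicative family of unitaries. A {\em subsystem} is a family of non-zero
closed subspaces $F'_t\subset F_t$ with $F'_s\otimes F'_t=F'_{s+t}$.
\end{Definition}

The {\em rotations} of $F_1$ are defined by $\tau_s(x\otimes y)=y\otimes x$
for $x\in F_{1-s}$, $y\in F_s$. They form a unitary representation of
$\T=\R/\mathbb Z$. Liebscher \cite{Li} proved that a compatible measurable
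structure exists if and only if $\tau$ is strongly continuous, and that any
two such structures give isomorphic systems. So the notion of isomorphism
above gives the usual isomorphism classes, and subsystems are product systems.

For real Hilbert spaces, $\mathcal S(G_1,G_2)$ is the set of bounded
invertible operators $A:G_1\to G_2$ with $1-A^*A$ Hilbert--Schmidt. For such
$A$ put $S_A(x+iy)=Ax+i(A^*)^{-1}y$. By \cite{BS}, there is a unique unitary
$\Gamma(A)$ between the symmetric Fock spaces of the complexifications such
that $\Gamma(A)W(f)\Gamma(A)^*=W(S_Af)$ for all Weyl operators and
$\langle\Omega,\Gamma(A)\Omega\rangle>0$. The map $\Gamma$ preserves
composition and turns direct sums into tensor products.

\begin{Definition}\rm
Let $G=(G_t)_{t>0}$ be separable real Hilbert spaces with an associative
family $B_{s,t}\in\mathcal S(G_s\oplus G_t,G_{s+t})$. Let $K_t$ be the
complexification of $G_t$, and let $E(G)_t=\Gamma(K_t)$, with multiplication
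$\Gamma(B_{s,t})$. We call $G$ a {\em sum system} if $E(G)$ is a product
system. An isomorphism of sum systems is a family
$A_t\in\mathcal S(G_t,G'_t)$ with $A_{s+t}B_{s,t}=B'_{s,t}(A_s\oplus A_t)$.
\end{Definition}

It is shown in \cite{BS} that the measurability axiom imposed there makes
$E(G)$ a product system. So this definition includes all the sum systems of
\cite{BS,IS,Iz}. For a real or complex Hilbert space $k$, we write $L^2(k)$
for the family $L^2((0,t),k)$ with concatenation. If $k_0$ is real, we call
the sum system $L^2(k_0)$ {\em white}. Its product system is $\Exp(k)$, where
$k$ is the complexification of $k_0$. We allow $k=0$.

\section{The local structure}\label{local}

Inner products are linear in the second variable. We put
$(f,g)=\mathrm{Re}\langle f,g\rangle$ and
$\sigma(f,g)=\mathrm{Im}\langle f,g\rangle$. The Weyl operators and the
exponential vectors satisfy
$$W(f)\Omega=e^{-\|f\|^2/2}e(f),\qquad W(f)W(g)=e^{-i\sigma(f,g)}W(f+g).$$
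The Weyl operators act irreducibly and depend strongly continuously on $f$
(see \cite{Pa}). All representations below are unital.

A bounded real linear operator $b$ between complex Hilbert spaces is the sum
of a linear part $b_+$ and an antilinear part $b_-$. We call $b$ {\em almost
linear} if $b_-$ is Hilbert--Schmidt. We write $b^*$ for the adjoint with
respect to $(\cdot,\cdot)$, and $b^\dagger$ for the adjoint with respect to
$\sigma$. Then $b^\dagger=b_+^*-b_-^*$. The linear part of $bb^\dagger$ is
$b_+b_+^*-b_-b_-^*$, and similarly for $b^\dagger b$. Hence, for almost linear
$b$,
\begin{equation}\label{null}
bb^\dagger=0\ \mbox{ or }\ b^\dagger b=0\quad\Longrightarrow\quad
b\mbox{ is Hilbert--Schmidt.}
\end{equation}

Shale's theorem \cite{Sh} says that an invertible almost linear $b$ with
$b^\dagger=b^{-1}$ is implemented: $UW(f)U^*=W(bf)$ for some unitary $U$.
Suppose $y:L\to K$ is almost linear and $y^\dagger y=1$. Applying the theorem
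to the involution
$\left(\begin{smallmatrix}1-yy^\dagger&y\\ y^\dagger&0\end{smallmatrix}\right)$
of $K\oplus L$, we see that $W(u)\mapsto W(yu)$ extends to a normal
representation $\pi_y$ of $\B(\Gamma(L))$. We need a converse in which a
second, unknown, tensor factor is present.

\begin{Lemma}\label{HS}
Let $j:K\to L$ be bounded and real linear, and let $W_0(f)$, $f\in K$, be
unitaries on a Hilbert space $H\neq0$. If $W(f)\mapsto W_0(f)\otimes W(jf)$
extends to a normal representation $\pi$ of $\B(\Gamma(K))$, then $j$ is
almost linear.
\end{Lemma}

\pf The representation $\pi$ is a multiple of the identity representation. Let
$a(f)$ be its annihilation operators, $N$ its number operator, and $N_r$ the
spectral projection of $N$ for $[0,r]$. Let
$Q=1\otimes|\Omega\rangle\langle\Omega|$. Choose $\xi$ in the range of some
$N_{r_0}$ such that $\eta=Q\xi=\eta_0\otimes\Omega$ is non-zero. We have
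$$\pi(W(sf))\eta=
\big(1\otimes|W(sjf)\Omega\rangle\langle W(sjf)\Omega|\big)\,\pi(W(sf))\xi .$$
Apply $N_r$, differentiate at $s=0$, and take the parts which are antilinear
in $f$. This gives
$$-N_ra(f)\eta=N_r(\eta_0\otimes j_-f)
+N_r(1\otimes|\Omega\rangle\langle j_+f|)\xi-N_rQa(f)\xi ,$$
where $N_ra(f)$ stands for its bounded extension. For an orthonormal basis
$(f_i)$ we have $\sum\|N_ra(f_i)\eta\|^2\le(r+1)\|\eta\|^2$ and
$\sum\|a(f_i)\xi\|^2\le r_0\|\xi\|^2$. The map
$u\mapsto(1\otimes|\Omega\rangle\langle u|)\xi$ is Hilbert--Schmidt by
Bessel's inequality. Thus $f\mapsto N_r(\eta_0\otimes j_-f)$ is
Hilbert--Schmidt for every $r$. It remains to see that
$u\mapsto N_r(\eta_0\otimes u)$ is bounded below on $L$ for some $r$.

Let $\|u\|=1$. The unitary $\pi(W(j^\dagger u))^*(1\otimes W(u))$ commutes
with $\pi$. Therefore
$$\|(1-N_r)(1\otimes W(u))\eta\|=\|(1-N_r)\pi(W(j^\dagger u))\eta\| .$$
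The right side tends to $0$ as $r\to\infty$, uniformly in $u$. To see this,
approximate $\eta$ by a vector $\eta'$ in the domain of $N^{1/2}$ and use
$\|N^{1/2}\pi(W(h))\eta'\|\le\|N^{1/2}\eta'\|+\|h\|\|\eta'\|$. Since
$$\eta_0\otimes u=\frac{e^{1/2}}{2\pi}\int_0^{2\pi}
e^{-i\theta}(1\otimes W(e^{i\theta}u))\eta\,d\theta ,$$
also $(1-N_r)(\eta_0\otimes u)\to0$ uniformly over unit vectors $u$. \qed

Now fix a sum system $G$, and put $E=E(G)$. For $f\in K_s$ and $g\in K_t$ write
$f\boxplus g=S_{B_{s,t}}(f\oplus g)$, so that
$W(f)\otimes W(g)=W(f\boxplus g)$. The operator $S_{B_{s,t}}$ is invertible,
almost linear, and preserves $\sigma$.

A {\em morphism} between the complexifications of two sum systems is a family
of almost linear operators $a_t:K_t\to K'_t$ with
$a_{s+t}(f\boxplus g)=a_sf\boxplus a_tg$. Morphisms are closed under real
linear combinations, composition and $\dagger$. We often omit the index $t$. A
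family of bounded real linear operators on $L^2(k)$ which respects
concatenation commutes with indicator functions and with rotations. So it has
the form $1\otimes b$ for an operator $b$ on $k$, and we denote it by $b$.
Such an operator is compact only if it is zero.

We work at time $1$ and write $K=K_1$. By rescaling, the results hold at every
time. For a product system $F$ and $I=[a,b)\subset[0,1)$, let
$$\A_I=1_{F_a}\otimes\B(F_{b-a})\otimes1_{F_{1-b}} .$$
Let $p_I$ be the idempotent on $K=K_a\boxplus K_{b-a}\boxplus K_{1-b}$ which
keeps the middle component. Both definitions extend to finite unions of half
open arcs of $\T$. Let $R_s(f\boxplus g)=g\boxplus f$ for $f\in K_{1-s}$,
$g\in K_s$. The operators $p_I$ and $R_s$ are almost linear, and
$$p_Ip_J=p_{I\cap J},\quad p_I^\dagger=p_I,\quad R_s^\dagger=R_{-s},\quad
R_sp_IR_{-s}=p_{I+s}.$$
In $\B(E_1)$ we have $W(p_If)\in\A_I$ and $\tau_sW(f)\tau_s^*=W(R_sf)$. Since
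$|\langle W(f)\Omega,W(g)\Omega\rangle|=e^{-\|f-g\|^2/2}$, the group $R$ is
strongly continuous, and so uniformly bounded.

The letter $n$ will range over the powers of $2$, and $\Pn$ is the partition
of $[0,1)$ into $n$ equal {\em dyadic} arcs. We call $f\in K$ {\em regular} if
$\max_{I\in\Pn}\|p_If\|=O(n^{-9/20})$.

\begin{Lemma}\label{est}
(i) For arcs $I$, the operators $p_I$ are uniformly bounded and strongly
continuous in the end points, and $\sup_{|I|\le h}\|p_If\|\to0$ as $h\to0$.

(ii) There is $C$ such that
$\sum_{I\in\Pn}\|p_{I+s}f\|^2\le Cn^{1/10}\|f\|^2$ for all $n,s,f$.

(iii) The regular vectors form a dense real subspace of $K$.
\end{Lemma}

\pf (i) Put $q_x=p_{[x,x+1/2)}=R_xq_0R_{-x}$. For $0\le h\le1/2$ we have
$p_{[x,x+h)}=q_xq_{x+h-1/2}$. This is strongly continuous on the compact set
of pairs $(x,h)$, and vanishes for $h=0$. For longer arcs pass to complements.

(ii) If $f\in p_{[x-h,x)}K$ and $g\in p_{[x,x+h)}K$, then $q_xf=0$ and
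$q_xg=g$. So
$$|(f,g)|=|(f,(q_x-q_x^*)g)|\le\epsilon(x,h)\|f\|\|g\|,\qquad
\epsilon(x,h)=\|(q_x-q_x^*)p_{[x,x+h)}\| .$$
From $p_I^\dagger=p_I$ we get $p_I^*=(p_I)_+-(p_I)_-=-i\,p_I\,i$. Hence
$q_x-q_x^*$ is compact, and $p_{[x,x+h)}^*\to0$ strongly as $h\to0$. So the
bounded function $\epsilon(x,h)$ tends to $0$ for each $x$.

Consider the equivalent, rotation invariant, real inner product
$(f,g)_0=\int_0^1(R_sf,R_sg)\,ds$. By dominated convergence there are numbers
$\epsilon(h)\to0$ such that $|(f,g)_0|\le\epsilon(h)\|f\|_0\|g\|_0$ for all
$x$ and all $f,g$ as above. Thus, for all large $n$,
$$\sum_{I\in\mathcal P_{2n}}\|p_{I+s}f\|_0^2\le
2^{1/10}\sum_{I\in\Pn}\|p_{I+s}f\|_0^2 .$$
Iterate this, and use (i) for the finitely many remaining $n$.

(iii) The vectors $f=\int_0^1\phi(s)R_sg\,ds$, with $\phi$ real and
continuous, are dense. For $I\in\Pn$ we have, with $C'$ depending on $\phi$,
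$$\|p_If\|^2\le C'\int_0^1\|p_{I-s}g\|^2ds
=C'\int_0^{1/n}\sum_{J\in\Pn}\|p_{J-s}g\|^2ds=O(n^{-9/10}).$$
\qed

\begin{Definition}\rm
Let $F$ be a product system. A unitary $u\in\B(F_1)$ is {\em fine} if it is
the strong limit of tensor products $\bigotimes_{I\in\Pn}u_{n,I}$ of unitaries
$u_{n,I}\in\B(F_{1/n})$ with $\max_I\|u_{n,I}-1\|=O(n^{-2/5})$.
\end{Definition}

Fine unitaries form a group. We will use them together with the following
consequence of telescoping. For contractions $x_I,y_I$, $I\in\Pn$,
\begin{equation}\label{third}
\max_I\|x_I-y_I\|=O(n^{-6/5})\quad\Longrightarrow\quad
\Big\|\bigotimes_Ix_I-\bigotimes_Iy_I\Big\|\to0 .
\end{equation}

\begin{Lemma}\label{fine}
If $f$ is regular, then $W(f)$ is fine.
\end{Lemma}

\pf Write $W(sp_If)=e^{isX_I}$, so that $X_I$ is affiliated with $\A_I$. Let
$Q_I$ be the spectral projection of $X_I$ for $[-n^{-2/5},n^{-2/5}]$. In the
state given by $W(g)\Omega$, the operator $X_I$ has a Gaussian distribution,
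with variance $\|p_If\|^2$ and mean of modulus at most $2\|g\|\|p_If\|$. So
there is $c>0$ such that $\|(1-Q_I)W(g)\Omega\|^2\le2\exp(-cn^{1/10})$ for all
large $n$ and all $I\in\Pn$. Hence $\prod_{I\in\Pn}Q_I\to1$ strongly. On the
range of this projection, $W(f)=\prod_Ie^{iX_I}$ agrees with
$\prod_Ie^{iX_IQ_I}$. \qed

The next two lemmas will be used together. One produces absolutely continuous
measures, and the other shows that such measures cannot be random.

\begin{Lemma}\label{ac}
Let $\Pi$ be a spectral measure on $\T$, acting on a separable complex Hilbert
space $L$. Let $j:K\to L$ be almost linear, with $\Pi(I)j=jp_I$ for all arcs
$I$.

(i) If $jj^\dagger=0$, then $j=0$.

(ii) $\Pi(Y)j=0$ for every Borel set $Y$ of Lebesgue measure zero.
\end{Lemma}

\pf (i) By (\ref{null}), $j$ is Hilbert--Schmidt. By Lemma \ref{est}(i),
$$\|jf\|^2=\sum_{I\in\Pn}\|\Pi(I)jp_If\|^2
\le\|j\|_{HS}^2\max_{I\in\Pn}\|p_If\|^2\to0 .$$

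(ii) The operator $j_0=\Pi(Y)j$ satisfies the same hypotheses as $j$. Put
$b_s=j_0R_sj_0^\dagger$. Then $b_s\Pi(I)=\Pi(I+s)b_s$ for arcs $I$, and hence
for all Borel sets. In particular $b_s=b_s\Pi(Y)=\Pi(Y+s)b_s$. By Fubini's
theorem, $\int_0^1\|\Pi(Y+s)u\|^2ds=|Y|\,\|u\|^2=0$ for each $u\in L$. As $L$
is separable, $\Pi(Y+s)=0$ for almost all $s$. But $b_s$ is strongly
continuous in $s$, so $j_0j_0^\dagger=b_0=0$. Now apply (i). \qed

\begin{Lemma}\label{zeroone}
Let $F$ be a product system and let $L^\infty(\nu)\subset\B(F_1)$ be an
abelian von Neumann algebra. Let $\Sigma_I$ be the $\sigma$-field of sets
whose projections lie in $\A_I$. Let $(\mu_\omega)$ be absolutely continuous
complex measures on $\T$, such that $\omega\mapsto\mu_\omega(I)$ is
$\Sigma_I$-measurable for each dyadic arc $I$. Then $\mu_\omega$ is constant
$\nu$-almost everywhere.
\end{Lemma}

\pf Let $I_n(x)\in\Pn$ be the arc containing $x$, and let
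$z\in\bigcap_n\A_{I_n(x)}$. If $b\in\A_{[x,x+1/2)}$, then $z$ commutes with
$\tau_sb\tau_s^*$ for $0<s<1/2$, and so with $b$. Similarly $z$ commutes with
$\A_{[x-1/2,x)}$. So $z$ is a scalar, and $\bigcap_n\Sigma_{I_n(x)}$ is
trivial.

Let $\rho(x,\omega)=\lim_nn\mu_\omega(I_n(x))$ if the limit exists, and
$\rho(x,\omega)=0$ otherwise. This function is jointly measurable. For each
$x$ it is almost everywhere constant in $\omega$, by the first paragraph. For
each $\omega$ it is a density of $\mu_\omega$, by Lebesgue's differentiation
theorem. Fubini's theorem completes the proof. \qed

\section{Completely positive maps}\label{cp}

A {\em channel} from $E=E(G)$ to a product system $F$ is a multiplicative
family of normal unital completely positive maps $\Phi_t:\B(E_t)\to\B(F_t)$.
By the Schwarz inequality, a normal unital completely positive map is strongly
continuous on bounded sets. We fix a channel and write $\Phi=\Phi_1$.

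\begin{Lemma}\label{ident}
Let $u,v,w,w_1,\dots,w_r$ be Weyl operators, and
$y=\Phi(w_1)\cdots\Phi(w_r)$. Then
\begin{align}
\Phi(uv)\;y\;\Phi(u)\Phi(v)&=\Phi(u)\Phi(v)\;y\;\Phi(uv),\label{A}\\
\Phi(uvw)\cdot\Phi(u)\Phi(w)\cdot\Phi(v)\Phi(w)
&=\Phi(uv)\Phi(w)\cdot\Phi(uw)\cdot\Phi(vw).\label{B}
\end{align}
\end{Lemma}

\pf By continuity and Lemmas \ref{est}(iii) and \ref{fine}, it suffices to
treat fine unitaries. Replace each of them by its $n$-th approximant. Both
sides of each identity become tensor products, over $\Pn$, of the same
expressions formed with $\varphi=\Phi_{1/n}$ and with unitaries within
$O(\delta)$ of $1$, where $\delta=n^{-2/5}$. By (\ref{third}), it is enough to
show that corresponding factors differ by $O(\delta^3)$.

The map $d(x,x')=\varphi(xx')-\varphi(x)\varphi(x')$ is bilinear, has norm at
most $2$, and vanishes when either argument is $1$. So, for unitaries $u,v,w$
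within $O(\delta)$ of $1$,
$$d(u,v)=O(\delta^2),$$
$$d(uv,w)-d(u,w)-d(v,w)=d\big((u-1)(v-1),\,w-1\big)=O(\delta^3).$$
Every value of $\varphi$ which occurs is $1+O(\delta)$. Hence, modulo
$O(\delta^3)$, the difference of the two sides is $d(u,v)-d(u,v)$ for
(\ref{A}), and $d(uv,w)-d(u,w)-d(v,w)$ for (\ref{B}). \qed

In the next two lemmas $\Psi:\B(\Gamma(K))\to\B(H)$ is any normal unital
completely positive map, and $V(f)=\Psi(W(f))$. A real linear map $j:K\to L$
is called {\em total} if the complex span of $jK$ is dense in $L$.

\begin{Lemma}\label{factor}
Suppose that $\Psi$ satisfies (\ref{A}) and (\ref{B}), and that the operators
$V(f)$ generate a factor. Then there is a bounded total real linear map $j$
from $K$ to a complex Hilbert space $L$ such that
\begin{equation}\label{gauss}
\Psi(W(f)^*W(g))=e^{\langle jf,jg\rangle}\,V(f)^*V(g),\qquad f,g\in K.
\end{equation}
\end{Lemma}

\pf Taking $v=u^*$ in (\ref{A}), we see that $V(f)V(f)^*$ and $V(f)^*V(f)$ are
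central, and hence scalars. So $V(f)$ is $r(f)$ times a unitary, where
$r\ge0$ is continuous and $r(0)=1$. Taking $u=v=w=W(f)$ in (\ref{B}) gives
$r(3f)r(f)^4=r(2f)^3r(f)$. Thus if $r>0$ on the ball of radius $\rho$ about
$0$, then $r>0$ on the ball of radius $3\rho/2$. So $r>0$ everywhere.

Now $a=\Psi(W(f)^*W(g))$ and $b=V(f)^*V(g)$ are invertible, and $ayb=bya$ for
all $y$ in the factor. The case $y=1$ shows that $a$ and $b$ commute, and the
general case shows that $b^{-1}a$ is central. So $a=m(f,g)b$, where $m$ is a
jointly continuous scalar function without zeros. We have
$m(g,f)=\overline{m(f,g)}$, and (\ref{B}) gives $m(f+f',g)=m(f,g)m(f',g)$.
Hence $m=e^\Delta$, where $\Delta:K\times K\to\C$ is bounded, real bilinear
and Hermitian.

Complete positivity of $\Psi$, tested on vectors $c_iV(f_i)^{-1}\xi$, shows
that the kernel $m$ is positive definite. Since $m(0,\cdot)=1$, so is $m-1$.
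Therefore so is $\Delta(f,g)=\lim_{s\to0}s^{-2}(m(sf,sg)-1)$. Take for $j$ the
minimal Kolmogorov decomposition of $\Delta$. \qed

\begin{Lemma}\label{dil}
Suppose that (\ref{gauss}) holds for a bounded total real linear $j$. Let
$\pi$ be the minimal Stinespring dilation of $\Psi$, acting on
$\tilde H\supset H$. Then $W_0(f)=e^{\|jf\|^2/2}V(f)$ is unitary, and
$$\Theta\,\pi(W(f))\xi=V(f)\xi\otimes e(jf),\qquad\xi\in H,$$
defines a unitary $\Theta:\tilde H\to H\otimes\Gamma(L)$ with
$\Theta\pi(W(f))\Theta^*=W_0(f)\otimes W(jf)$. Moreover $j$ is almost linear.
\end{Lemma}

\pf Unitarity of $W_0(f)$ follows from (\ref{gauss}) with $g=f$, and from
$V(-f)=V(f)^*$. Formula (\ref{gauss}) also says that $\Theta$ preserves inner
products. The closed span of the vectors $e(jf)$ contains their derivatives at
$0$, hence all symmetric products of elements of $jK$. So it is $\Gamma(L)$,
and $\Theta$ is onto. Next, (\ref{gauss}) gives
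$$W_0(f)W_0(g)=e^{-i\sigma(f,g)+i\sigma(jf,jg)}W_0(f+g).$$
So the operators $W_0(f)\otimes W(jf)$ satisfy the Weyl relations. They send
$\xi\otimes\Omega$ to $\Theta\pi(W(f))\xi$, and the intertwining formula
follows. Finally $\pi$ is normal, so Lemma \ref{HS} applies. \qed

\begin{Theorem}\label{channel}
Let $(\Phi_t)$ be a channel from $E(G)$ to any product system $F$. There are a
separable complex Hilbert space $k$ and a morphism $j_t:K_t\to L^2((0,t),k)$,
with each $j_t$ total, such that
$$\Phi_t(W(f)^*W(g))=e^{\langle j_tf,j_tg\rangle}\,
\Phi_t(W(f))^*\,\Phi_t(W(g)),\qquad f,g\in K_t .$$
\end{Theorem}

\pf We first prove (\ref{gauss}) for $\Phi=\Phi_1$. Put $V(f)=\Phi(W(f))$, and
let $\mathcal M=\int^\oplus\mathcal M_\omega\,d\nu(\omega)$ be the central
decomposition of the von Neumann algebra generated by these operators. By
decomposing the images of a system of matrix units, we can write
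$\Phi=\int^\oplus\Phi_\omega\,d\nu$, where the $\Phi_\omega$ are normal,
unital and completely positive. For almost every $\omega$:

\begin{itemize}
\item the operators $V_\omega(f)=\Phi_\omega(W(f))$ generate the factor
$\mathcal M_\omega$;
\item $\Phi_\omega$ satisfies (\ref{A}) and (\ref{B});
\item $\Phi_\omega(W(p_If)^*W(p_{I^c}g))=V_\omega(p_If)^*V_\omega(p_{I^c}g)$
for all $f,g$ and all arcs $I$.
\end{itemize}

\noindent Indeed, the identities hold for $\Phi$. So they hold outside one
null set for a countable dense family of vectors and arcs, and they extend by
continuity. We discard this null set.

Lemmas \ref{factor} and \ref{dil} give almost linear total maps
$j_\omega:K\to L_\omega$. Put
$\Delta_\omega(f,g)=\langle j_\omega f,j_\omega g\rangle$. The third property
says that $\exp\Delta_\omega(p_If,p_{I^c}g)=1$ for all $f$ and $g$. So
$j_\omega p_IK$ and $j_\omega p_{I^c}K$ are orthogonal. If $\Pi_\omega(I)$ is
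the projection onto the closed complex span of $j_\omega p_IK$, then
$\Pi_\omega(I)j_\omega=j_\omega p_I$. By Lemma \ref{est}(i),
$x\mapsto\Pi_\omega([0,x))$ is a continuous resolution of the identity, so
$\Pi_\omega$ extends to a spectral measure. Fix $f,g\in K$. By Lemma
\ref{ac}(ii), the measure
$$\mu_\omega(I)=\langle j_\omega f,\Pi_\omega(I)j_\omega g\rangle
=\Delta_\omega(p_If,p_Ig)$$
is absolutely continuous.

For $f',g'\in p_IK$, the operator $\Phi(W(f')^*W(g'))V(g')^*V(f')$ lies in
$\A_I$. It is the diagonal operator of the function
$$\exp\big(\Delta_\omega(f',g')-\Delta_\omega(f',f')
-\Delta_\omega(g',g')\big).$$
Taking $g'=0$ shows that $\Delta_\omega(f',f')$ is $\Sigma_I$-measurable. It
follows that $\exp(s\Delta_\omega(f',g'))$ is $\Sigma_I$-measurable for every
real $s$, and hence so is $\Delta_\omega(f',g')$. Lemma \ref{zeroone} now
shows that $\Delta_\omega(f,g)=\mu_\omega(\T)$ is almost everywhere constant.
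As $K$ is separable, the form $\Delta_\omega$ itself is almost everywhere
constant. This proves (\ref{gauss}) for $\Phi_1$.

The same argument gives, for each $t$, an almost linear total map
$j_t:K_t\to L_t$ for which $\Phi_t$ satisfies (\ref{gauss}). Since the channel
is multiplicative,
$$\langle j_{s+t}(f\boxplus g),j_{s+t}(f'\boxplus g')\rangle
=\langle j_sf,j_sf'\rangle+\langle j_tg,j_tg'\rangle .$$
So $j_sf\oplus j_tg\mapsto j_{s+t}(f\boxplus g)$ defines an associative family
of unitaries $L_s\oplus L_t\to L_{s+t}$. Let $L_\infty$ be the inductive limit
along the embeddings of the first summands. The embeddings of the second
summands define a semigroup of isometries $S_s$ with
$L_\infty=L_s\oplus S_sL_\infty$. In particular $\bigcap_sS_sL_\infty=0$. The
semigroup is strongly continuous, because $S_sj_tf=j_{t+1}R_s(f\boxplus0)$ for
$0\le s<1$, where $R$ now denotes the rotations of $K_{t+1}$. By the
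continuous Wold decomposition \cite{SF}, $(S_s)$ is unitarily equivalent to
the shift on some $L^2((0,\infty),k)$. This identifies $(L_t)$ with $L^2(k)$.
\qed

\section{Subsystems of the product system}\label{sub}

Let $D$ be a product system and $F\subset E\otimes D$ a subsystem. The closed
span of $(\B(E_t)\otimes1)F_t$ has the form $E_t\otimes D^0_t$. Clearly
$D^0_{s+t}=D^0_s\otimes D^0_t$, and $D^0$ is the smallest subsystem of $D$
such that $F\subset E\otimes D^0$.

\begin{Theorem}\label{main}
Let $G$ be a sum system, $D$ a product system, and $F$ a subsystem of
$E(G)\otimes D$. Let $D^0$ be as above. Then there are a separable Hilbert
space $k$ and an isomorphism
$$\Theta:E(G)\otimes D^0\longrightarrow F\otimes\Exp(k)$$
such that $\Theta_t\xi=\xi\otimes\Omega$ for all $\xi\in F_t$.
\end{Theorem}

\pf Let $\Phi_t(x)$ be the compression of $x\otimes1$ to $F_t$. This is a
channel from $E$ to $F$. The minimal Stinespring dilation of $\Phi_t$ is
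$x\mapsto x\otimes1$ on $E_t\otimes D^0_t$. By Theorem \ref{channel} and Lemma
\ref{dil}, the formula
$$\Theta_t(W(f)\otimes1)\xi=\Phi_t(W(f))\xi\otimes e(j_tf),\qquad
f\in K_t,\ \xi\in F_t,$$
defines a unitary onto $F_t\otimes\Exp(k)_t$. The family $\Theta$ is
multiplicative, because $\Phi$ is multiplicative and $j$ is a morphism. The
last assertion is the case $f=0$. \qed

We now show that the exponential factor can be seen in the sum system itself.
The morphism $j$ need not respect the real subspaces $G_t$, and the next lemma
corrects this.

\begin{Lemma}\label{real}
Let $v:L^2(k)\to(K_t)$ be a morphism with $v^\dagger v=1$. Then
$G\cong G^0\oplus L^2(k_0)$ for a sum system $G^0$ and a real form $k_0$ of
$k$. Moreover there is an isomorphism $E(G)\to E(G^0)\otimes\Exp(k)$ which
carries $W(vu)$ to $1\otimes W(u)$ for all $u$.
\end{Lemma}

\pf Let $J$ be the complex conjugation of $K_t$. It respects $\boxplus$, and
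$J^\dagger=-J$. The family $v^\dagger Jv$ is given by an operator $b$ on $k$.
Its linear part is Hilbert--Schmidt on $L^2((0,1),k)$, and so is zero. Thus
$b$ is antilinear, and $b^\dagger=-b$ gives $b^*=b$. Write $b=J_0|b|$, where
$J_0$ is the sign of $b$ on $(\ker b)^\perp$ and any conjugation on $\ker b$.
Then $J_0$ is a conjugation of $k$ commuting with the complex linear operator
$|b|$. Let $k_0$ be its fixed space.

The morphism $v'=JvJ_0$ satisfies $v'^\dagger v'=1$ and $v^\dagger v'=|b|$.
Put
$$w=(v+v')(2+2|b|)^{-1/2}.$$
Then $w^\dagger w=1$, $JwJ_0=w$, and $h=v^\dagger w=((1+|b|)/2)^{1/2}$ is
positive. Put $y=(v+w)(2+2h)^{-1/2}$. Then $y^\dagger y=1$ and
$(1-2yy^\dagger)v=-w$.

Let $\theta_t$ be the image under $\pi_{y_t}$ of the parity operator
$\Gamma(-1)$. These unitaries form an automorphism of $E$. We have
$W(f)=W(yy^\dagger f)W(f-yy^\dagger f)$, and the second factor commutes with
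$\pi_y$. So $\theta W(f)\theta^*=W(f-2yy^\dagger f)$, and $\theta$ carries
$W(vu)$ to $W(-wu)$. Replacing $v$ by $-w$, we may assume that $Jv=vJ_0$.

Now $v(x+ix')=v_1x+iv_2x'$ for $x,x'\in L^2((0,t),k_0)$, where $v_1$ and $v_2$
take values in $G_t$. Here $v_2^*v_1=1$, and $v_1-v_2$ is Hilbert--Schmidt.
Define
$$G^0_t=\ker v_2^*,\qquad A_t:G^0_t\oplus L^2((0,t),k_0)\to G_t,\quad
A_t(g\oplus x)=g+v_1x .$$
Then $A_t$ is invertible. Also $A_t^*A_t-1$ is Hilbert--Schmidt, because
$v_1^*v_1-1=(v_1-v_2)^*v_1$, and $v_1^*g=(v_1-v_2)^*g$ for $g\in G^0_t$. The
operators $v_1$ and $v_2^*$ are the restrictions of the morphisms $v$ and
$v^\dagger$ to real vectors. Hence $B_{s,t}$ restricts to an element of
$\mathcal S(G^0_s\oplus G^0_t,G^0_{s+t})$, and $A$ intertwines the structure
maps. So $\Gamma(A_t)$ is a multiplicative family of unitaries from
$E(G^0)\otimes\Exp(k)$ to $E$. In particular $E(G^0)$ is isomorphic to a
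subsystem of $E$, and $G^0$ is a sum system. Finally $A_t^*v_2x'=0\oplus x'$,
so $S_{A_t}(0\oplus u)=vu$. Thus $\Gamma(A_t)^*$ is the required isomorphism.
\qed

\begin{Theorem}\label{summand}
Let $F$ be a subsystem of $E(G)$. There are a decomposition
$G\cong G^0\oplus L^2(k_0)$ and an isomorphism
$E(G)\to E(G^0)\otimes\Exp(k)$, where $k$ is the complexification of $k_0$,
which carries $F$ onto $E(G^0)\otimes\Omega$. In particular $F$ arises from a
sum system.
\end{Theorem}

\pf Apply Theorem \ref{main} with $D$ one dimensional. We may then identify
$E$ with $F\otimes\Exp(k)$, in such a way that $W(f)=W_0(f)\otimes W(jf)$. The
unitary $W(j^\dagger u)^*(1\otimes W(u))$ commutes with every $W(f)$, so it is
a scalar $\chi_t(u)$. That is,
$$1\otimes W(u)=\chi_t(u)\,W(j^\dagger u)
=\chi_t(u)\,W_0(j^\dagger u)\otimes W(jj^\dagger u).$$
It follows that $jj^\dagger=1$, and that $\chi_t$ is a continuous character of
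$L^2((0,t),k)$. Write $\chi_t(u)=e^{2i\sigma(\zeta_t,u)}$. As
$\chi_{s+t}(u\boxplus u')=\chi_s(u)\chi_t(u')$, we have
$\zeta_{s+t}=\zeta_s\boxplus\zeta_t$. So $1\otimes W(\zeta_t)$ is an
automorphism of $E$, and it carries $1\otimes W(u)$ to $W(j^\dagger u)$.

Compose this with the isomorphism of Lemma \ref{real} for $v=j^\dagger$. We
get an isomorphism $F\otimes\Exp(k)\to E(G^0)\otimes\Exp(k)$ which intertwines
the operators $1\otimes W(u)$. It therefore intertwines the projections
$1\otimes|\Omega\rangle\langle\Omega|$. \qed

\begin{Remark}\rm
If $F$ is spanned by a unit, then $G^0=0$. So $E(G)$ has a unit only if $G$ is
isomorphic to a white sum system. This recovers the theorems of \cite{BS,Iz}
quoted in the introduction, and extends them to one parameter sum systems.
\end{Remark}

\begin{Theorem}\label{simple}
For a sum system $G$ the following are equivalent.

(i) $G$ is not isomorphic to any $G^0\oplus L^2(k_0)$ with $k_0\ne0$.

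(ii) Every channel from $E(G)$ to a product system consists of
$*$-homomorphisms.

(iii) For every product system $D$, every subsystem of $E(G)\otimes D$ equals
$E(G)\otimes D^0$ for a subsystem $D^0$ of $D$.

(iv) $E(G)$ has no proper subsystem.
\end{Theorem}

\pf Assume (i), and let $j$ and $k$ be given by Theorem \ref{channel} for some
channel. Suppose $k\ne0$. The morphism $jj^\dagger$ is given by an operator
$m$ on $k$, which is complex linear because $jj^\dagger$ is almost linear. On
$L^2(0,1)\otimes k$, the operator $1\otimes m$ differs from the positive
operator $j_+j_+^*$ by a compact operator. So $m\ge0$. Also $m\ne0$, by Lemma
\ref{ac}(i). Choose $\kappa\in k$ with $\langle\kappa,m\kappa\rangle=1$. Then
$v\phi=j^\dagger(\phi\otimes\kappa)$ is a morphism on $L^2(\C)$ with
$v^\dagger v=1$, and Lemma \ref{real} contradicts (i). So $k=0$, and by Lemma
\ref{dil} each $\Phi_t$ is its own Stinespring dilation. This proves (ii).

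Assume (ii), and let $F\subset E\otimes D$ be a subsystem. The compression of
$\B(E_t)\otimes1$ to $F_t$ is a homomorphism. So $F_t$ is invariant under this
algebra, which gives (iii). Clearly (iii) implies (iv). If (i) fails, then
$E(G^0)\otimes\Omega$ is a proper subsystem, so (iv) fails. \qed

\section{Cancellation}\label{cancel}

The {\em index} of $G$ is the dimension of the space of rotation invariant
vectors in $G_1$. For a two parameter sum system these vectors are the values
at time $1$ of the real additive units, so this is the index of \cite{BS}. It
is additive under direct sums, and $L^2(k_0)$ has index $\dim k_0$.

For $f\in K=K_1$ put $\bar f=\int_0^1R_sf\,ds$. The idempotent
$f\mapsto\bar f$ acts on the real and the imaginary parts by mutually adjoint
operators. So the real dimension of its range $K^R$ is twice the index. The
next lemma is a form of Izumi's divisibility theorem \cite{Iz}. We include a
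short proof, since our sum systems are more general.

\begin{Lemma}\label{div}
If $\overline{p_Ig}=0$ for all arcs $I$, then $g=0$. The vectors $p_Iz$, with
$z\in K^R$, have dense real span in $K$.
\end{Lemma}

\pf We have $\int_0^1p_{I+x}\,dx=|I|\,1$. This is clear for $|I|=1/n$, and
follows for all arcs by additivity and continuity. Under the hypothesis we get
$$0=\int_0^1\!\!\int_0^1p_{I+x}R_sp_{I+x}g\,ds\,dx
=\int_0^1|(I-s)\cap I|\;R_sg\,ds .$$
Dividing by $|I|^2$ and letting $|I|\to0$ gives $g=0$. If $\sigma(g,p_Iz)=0$
for all $I$ and all $z\in K^R$, then
$\sigma(\overline{p_Ig},f)=\sigma(g,p_I\bar f)=0$ for all $f$. So $g=0$, which
proves the second assertion. \qed

Let $\mathcal E$ be the real algebra of almost linear operators on $K$ which
commute with all $p_I$ and all $R_s$. The morphisms from $(K_t)$ to itself
form a unital $\dagger$-subalgebra $\mathcal E_0$, through the injective map
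$a\mapsto a_1$. We write $\|\cdot\|_e$ for the essential norm.

\begin{Lemma}\label{cstar}
If $G$ has finite index, then $(\mathcal E,\dagger,\|\cdot\|_e)$ is a finite
dimensional real $C^*$-algebra.
\end{Lemma}

\pf An element of $\mathcal E$ preserves $K^R$, and by Lemma \ref{div} it is
determined by its restriction to $K^R$. So $\dim\mathcal E<\infty$. Since
$a^\dagger-a^*$ is compact for $a\in\mathcal E$, it remains to show that
$\mathcal E$ contains no non-zero compact operator.

Let $b\in\mathcal E$ be Hilbert--Schmidt. By Lemma \ref{est}(ii),
$\sum_{I\in\Pn}\|p_Ib\|_{HS}^2=O(n^{1/10})$. So for regular $f$ and $g$,
$$|\sigma(bf,g)|\le\sum_{I\in\Pn}\|p_Ib\|\,\|p_If\|\,\|p_Ig\|
=O(n^{1/2+1/20-9/10}),$$
and $b=0$. By (\ref{null}), it follows that $b^\dagger b=0$ implies $b=0$ for
every $b\in\mathcal E$.

Now let $a\in\mathcal E$ be compact, and put $x=a^\dagger a$. An idempotent in
the finite dimensional algebra spanned by $x,x^2,\dots$ has finite rank, and
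so is zero. Hence $x$ is nilpotent. As $x^\dagger=x$, the relation $x^{2m}=0$
implies $x^m=0$. So $x=0$, and $a=0$. \qed

\begin{Lemma}\label{comm}
Let $G$ have finite index and let $F$ be a product system. Let
$\pi_t,\pi'_t:\B(E_t)\to\B(F_t)$ be two multiplicative families of normal
representations. Then there is $a\in\mathcal E_0$ such that
$$\pi_t(W(f))\,\pi'_t(W(g))=e^{-2i\sigma(a_tf,g)}\,\pi'_t(W(g))\,\pi_t(W(f)).$$
\end{Lemma}

\pf Let $c(f,g)$ be the group commutator of $\pi_1(W(f))$ and $\pi'_1(W(g))$.
For three unitaries within $O(\delta)$ of $1$, the iterated group commutator
is $1+O(\delta^3)$. By (\ref{third}), the commutator of two fine unitaries
therefore commutes with every fine unitary. Both $\pi_1$ and $\pi'_1$ preserve
fineness. So, by Lemma \ref{fine} and continuity, $c(f,g)$ lies in the centre
of the von Neumann algebra generated by the two ranges.

Decompose $\pi_1$ and $\pi'_1$ over this centre, as in the proof of Theorem
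\ref{channel}. In almost every fibre they are normal representations, and
$c_\omega$ is a jointly continuous scalar bicharacter. So
$c_\omega(f,g)=e^{-2i\sigma(a_\omega f,g)}$ for a bounded real linear
$a_\omega$. The unitary $\pi_\omega(W(f))\pi'_\omega(W(a_\omega f))^*$
commutes with $\pi'_\omega$, so $a_\omega$ is almost linear by Lemma \ref{HS}.
Since $c(p_If,p_{I^c}g)=1$, almost every $a_\omega$ commutes with all $p_I$.
Since $c(p_If,p_Ig)\in\A_I$, the function $\sigma(a_\omega p_If,g)$ is
$\Sigma_I$-measurable. We show that $a_\omega$ is constant.

For an almost linear $a$ commuting with all $p_I$, put
$$M_I(a)=\int_0^1R_s\,a\,p_I\,R_{-s}\,ds .$$
The function $s\mapsto\|(R_s)_-\|_{HS}$ is finite and lower semicontinuous. It
is bounded on an interval by Baire's theorem, and then on $\T$ by the group
law. So $M_I(a)$ is almost linear, and it belongs to $\mathcal E$. For
$I\in\Pn$ we have
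$$M_I(a)=\int_0^{1/n}R_s\,b\,R_{-s}\,ds,\qquad
b=\sum_{l=0}^{n-1}R_{l/n}\,a\,p_I\,R_{-l/n}.$$
Modulo compact operators, the $R_s$ are orthogonal, and the $p_J$,
$J\in\Pn$, are mutually orthogonal self-adjoint projections. The operator $b$
is block diagonal with respect to them, so $\|b\|_e\le\|a\|$. The map
$b\mapsto\int_0^{1/n}R_sbR_{-s}\,ds$ has norm $O(1/n)$ and preserves
compactness. Hence $\|M_I(a)\|_e\le C\|a\|\,|I|$. By Lemma \ref{cstar}, the
same estimate holds for the operator norm, with another constant.

Thus, for fixed $f$ and $g$, the additive function
$I\mapsto\sigma(M_I(a_\omega)f,g)$ of dyadic arcs extends to an absolutely
continuous measure. Its value at $I$ is $\Sigma_I$-measurable. By Lemma
\ref{zeroone}, there is a conull set on which $M_I(a_\omega)$ is independent
of $\omega$, for all dyadic arcs and hence for all arcs. Let $d$ be the
difference of two values of $a_\omega$ on this set. For $z\in K^R$ we have
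$\overline{p_Idz}=M_I(d)z=0$. By Lemma \ref{div}, first $dz=0$, and then
$d=0$.

So the commutators are scalars at time $1$. By multiplicativity they are
scalars at every time $t$. As above, they are given by almost linear operators
$a_t$, and multiplicativity shows that $(a_t)$ is a morphism. \qed

\begin{Theorem}\label{cancellation}
Let $G$ be a sum system of finite index, and let $D,D'$ be any product
systems. If $E(G)\otimes D\cong E(G)\otimes D'$, then $D\cong D'$.
\end{Theorem}

\pf Identify the two tensor products with one product system $F$. We get two
families $\pi,\pi'$ as in Lemma \ref{comm}, whose commutants are $\B(D_t)$ and
$\B(D'_t)$. We construct an automorphism of $F$ which carries the range of
$\pi$ onto that of $\pi'$.

In the finite dimensional real $C^*$-algebra $\mathcal E_0$ write $a=uh$, with
$u$ unitary and $h\ge0$. By Shale's theorem, $W(g)\mapsto\pi'(W(ug))$ defines
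another multiplicative family of normal representations, with the same ranges
as $\pi'$. Using it in place of $\pi'$, we may assume that $a=h$. Put
$$r=(2+2h)^{-1/2},\qquad r'=(1+2h)^{1/2}r,\qquad
Z(f)=\pi(W(rf))\,\pi'(W(rf)).$$

We claim that $W(f)\mapsto Z(f)$ extends to a normal representation. Write
$F_t=D'_t\otimes E_t$ with $\pi'(x)=1\otimes x$. Then
$\pi(W(f))=W_0(f)\otimes W(hf)$ for some unitaries $W_0(f)$. Since
$\sigma(hf,f)=0$ for all $f$, we get $Z(f)=W_0(rf)\otimes W((1+h)rf)$. The
operator
$$(1+h)^{-1}\begin{pmatrix}h&-(1+2h)^{1/2}\\(1+2h)^{1/2}&h\end{pmatrix}$$
on $K_t\oplus K_t$ satisfies the hypotheses of Shale's theorem. Its
implementer, acting on the last two factors of $D'_t\otimes E_t\otimes E_t$,
carries $Z(f)\otimes1$ to
$$W_0(rf)\otimes W(hrf)\otimes W(r'f)=(\pi\otimes\mathrm{id})(W(yf)),\qquad
yf=rf\oplus r'f .$$
As $y^\dagger y=r^2+r'^2=1$, the claim follows.

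These representations form a multiplicative family. So the images $\theta_t$
of the parity operators form an automorphism of $F$. Put $\lambda=(1+h)r$. By
the commutation relations, $\pi(W(f))Z(\lambda f)^*$ commutes with every
$Z(g)$. Since $2\lambda r=1$,
$$\theta\,\pi(W(f))\,\theta^*=\pi(W(f))\,Z(-2\lambda f)=\pi'(W(-f)).$$

Passing to commutants, we get a multiplicative family of isomorphisms
$\B(D_t)\to\B(D'_t)$. Implement them by unitaries $\psi_t$. Then
$\psi_{s+t}=\gamma(s,t)\,\psi_s\otimes\psi_t$ for a scalar $2$-cocycle
$\gamma$. If $\tau$ and $\tau'$ are the rotations of $D_{s+t}$ and
$D'_{s+t}$, then
$$\gamma(s,t)\,\psi_{s+t}\tau_t=\gamma(t,s)\,\tau'_t\psi_{s+t}.$$
So $\gamma(t,s)/\gamma(s,t)$ is continuous when $s+t$ is held fixed. It equals
$1$ when $s/t$ is rational, for then $\psi_{s+t}$ is a multiple of a tensor
power whose factors are permuted by the rotation. Hence $\gamma$ is symmetric.
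It defines a commutative cancellative semigroup structure on
$U(1)\times(0,\infty)$, whose group of fractions is an abelian extension of
$\R$ by $U(1)$. This extension splits, because $U(1)$ is divisible. So the
$\psi_t$ can be multiplied by scalars to form an isomorphism from $D$ to $D'$.
\qed

\begin{Corollary}
Let $G$ have index one, and let $E=E(G)$ be of type III. Then $E\otimes D$ is
of type III for every product system $D$, and it determines $D$ up to
isomorphism. The map $D^0\mapsto E\otimes D^0$ is a bijection from the
subsystems of $D$ onto those of $E\otimes D$.
\end{Corollary}

\pf If $G\cong G^0\oplus L^2(k_0)$ with $k_0\ne0$, then $G^0$ has index zero.
By Lemma \ref{div} it is zero, and $E$ is of type I. So condition (i) of
Theorem \ref{simple} holds. This gives the last assertion, and shows that
$E\otimes D$ has no one dimensional subsystem. The remaining assertion is
Theorem \ref{cancellation}. \qed

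\begin{Remark}\rm
The corollary applies to all the examples of Tsirelson treated in \cite{BS},
and to the index one examples of \cite{IS}. The hypothesis of finite index
cannot be dropped from Theorem \ref{cancellation}, since
$\Exp(\ell^2)\otimes\Exp(\C)\cong\Exp(\ell^2)$.
\end{Remark}

\end{document}
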